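\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.00in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{as}{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The worst case of two-stage voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how likely winner-take-all voting can be to overturn the popular vote when both the number and the sizes of the groups are arbitrary. For large groups of independent voters, square-root weights keep the probability of inversion at or below $1/4$. Equality holds only for two groups of equal size, and no rule based on the groupwide winners has a better guarantee. For arbitrary weights, whose cosine with the square-root weights is $c$, the worst case is exactly $\min\{1/2,\,1/4+\arccos(c)/\pi\}$. We also find the exact worst cases of expected welfare and the mean majority deficit. The sharp bound $1/4$ holds as well for proportional weights in May's model of uniformly distributed vote shares.
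\end{abstract}

\section{Introduction}

How often can a two-stage election choose the alternative that lost the popular vote? The probability of such an inversion has been studied since \cite{May1948}. It is well understood when the groups have equal sizes, when there are three groups, and in the limit of many small groups. Actual federations fit none of these cases. They have a moderate number of members, and a few members hold a large part of the population. For them the inversion probability is a sum of exponentially many multidimensional integrals, it is discontinuous in the weights, and it can exceed its limiting value.

We work with the two standard models of the subject. In the first, voters are independent and neutral, so that the vote margins of large groups are normal. In the second, due to May, the groups' vote shares are independent and uniform. Each group casts its whole weight for its own majority's choice. We place no restriction on the number of groups or on their relative sizes.

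The main result is that with independent voters and square-root weights, \textit{the probability of inversion never exceeds one quarter}. More generally, we find the exact worst case of three welfare indices for every value of \textit{cosine proportionality}, the cosine of the angle between the given weights and the square-root weights (Theorem \ref{thm:main}). It follows that square-root weights minimize the worst-case inversion probability among all rules based on the groupwide winners, while every other power of population is, in the worst case, no better than a coin toss (Corollary \ref{cor:minimax}). The bound survives an arbitrary nationwide swing (Corollary \ref{cor:swing}). A different argument gives the same sharp constant $1/4$ for proportional weights in May's model (Theorem \ref{thm:may}). A weaker bound holds for all symmetric log-concave margins (Theorem \ref{thm:lc}).

\bigskip
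\noindent
{\bf Relation to the literature.}
Our starting point is \cite{Kikuchi2022}. He shows that, as the number of groups tends to infinity, cosine proportionality determines the distribution of welfare, and he derives the limits of the three indices considered here. Theorem \ref{thm:main} gives the cosine an exact role in finite societies: his three formulas become sharp bounds once a single parameter in them is changed.

For equal groups, \cite{May1948} obtains the limit $1/6$ in the uniform model, and \cite{Feix2004} find a limit of about one fifth for independent voters. See also \cite{Hinich1975} and \cite{deMouzon2020}. Three unequal groups are treated by \cite{Lepelley2014} and \cite{KZ2018}. \cite{KZ2021} give an exact expression and large-electorate limits in a general binomial model. \cite{Feix2003} propose choosing the weights so as to minimize the inversion probability. We know of no earlier sharp bound that covers all numbers and sizes of groups. Square-root weights go back to \cite{Penrose1946}. Their optimality for the mean majority deficit and for expected welfare is due to \cite{FM1999} and \cite{BJ2006}.

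Our bounds on the latter two indices are short consequences of the sharp Khintchine inequality of \cite{Szarek1976}. The work lies in the inversion probability, which is not linear in the margins. We use the method of \cite{Stein1972} to compare it with the first absolute moment of a sum of random signs.\footnote{\cite{Yu2026} applies Stein's method to that moment itself when all coefficients are small.} To estimate that moment we follow \cite{Haagerup1981} and the work on stability of Szarek's inequality (\citealt{ENT2022}; see also \citealt{Xie2026}). We also represent uniform variables as projections of vectors in $\mathbf{R}^3$, a device used by \cite{KK2001}.

\section{Model}
\label{sec:model}

{\bf Social decision.}
There are $n\geq1$ groups and two alternatives, $+1$ and $-1$. Group $i$ has population $s_i>0$ and weight $a_i\geq0$, and the weights are not all zero. Let $M_i$ be the number of votes for $+1$ minus the number for $-1$ in group $i$, in a unit common to all groups. The groupwide winner is $\epsilon_i=\sign M_i$. The popular margin and the weight margin are
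\[
S=\sum M_i,\qquad T=\sum a_i\epsilon_i.
\]
The decision $D$ is the sign of $T$, with a fair coin deciding if $T=0$. In expectations that are linear in $D$ we may thus put $D=\sign T$, where $\sign0=0$.

\bigskip
\noindent
{\bf Random preferences.}
Until Section \ref{sec:ext} we make the following assumption.

\begin{as}
$M_i=b_iN_i$, where $b_i>0$ and $N_1,\dots,N_n$ are independent standard normal variables.
\label{as:normal}
\end{as}

With $b_i=\sqrt{s_i}$, this is the large-population form of the \textit{independent-preference model}, or impartial culture, in which each voter tosses a fair coin (\citealt[Section 5.2]{Kikuchi2022}). With $b_i=s_i$, it describes vote shares driven by identically distributed normal shocks to the groups. We write $\Phi$ for the standard normal distribution function and put
\[
\kappa=\E|N_1|=\sqrt{2/\pi}.
\]

\bigskip
\noindent
{\bf Welfare and proportionality.}
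As in \cite{Kikuchi2022}, welfare is $W=DS/\sigma$, where $\sigma$ is the standard deviation of $S$. The \textit{probability of inversion}, \textit{expected welfare} and the \textit{mean majority deficit} are
\[
p(a)=\PP\{W<0\},\qquad u(a)=\E W,\qquad \delta(a)=\tfrac12\,\E\left(|S|/\sigma-W\right).
\]
The \textit{cosine proportionality} of the weights is
\[
c(a)=\frac{\sum a_ib_i}{\sqrt{\sum a_i^2\sum b_i^2}}\in(0,1].
\]
Suppose that the number of groups grows, the group sizes and weights remain bounded with limiting distributions not concentrated at zero, and $c(a)\to c$. Then the proofs of Theorem 2(i) and Corollary 2 in \cite{Kikuchi2022} give
\begin{equation}
p(a)\to\frac{\arccos(\kappa c)}{\pi},\qquad
u(a)\to\sqrt{\frac2\pi}\,\kappa c,\qquad
\delta(a)\to\frac{1-\kappa c}{\sqrt{2\pi}}.
\label{eq:limits}
\end{equation}
At $c=1$ the first limit is about $0.206$.

\section{Worst-case theorem}
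\label{sec:result}

Define
\[
\gamma(c)=\cos\left(\min\left\{\frac\pi2,\ \frac\pi4+\arccos c\right\}\right).
\]
The worst case over finite societies is obtained by putting $\gamma(c)$ in place of $\kappa c$ in (\ref{eq:limits}).

\begin{theorem}
Under Assumption \ref{as:normal}, for every $n$, every $b$ and all weights $a$, with $c=c(a)$,
\begin{gather*}
p(a)\leq\frac{\arccos\gamma(c)}{\pi}=\min\left\{\frac12,\ \frac14+\frac{\arccos c}{\pi}\right\},\\
u(a)\geq\sqrt{\frac2\pi}\,\gamma(c),\qquad
\delta(a)\leq\frac{1-\gamma(c)}{\sqrt{2\pi}}.
\end{gather*}
Each bound is the best possible for every $c\in(0,1]$. If $a$ is proportional to $b$, then $p(a)\leq1/4$, with equality if and only if $n=2$ and $b_1=b_2$.
\label{thm:main}
\end{theorem}

The core of the theorem is its last sentence, for which we need six lemmas. Until that sentence is proved, we take $n\geq2$ and
\[
a=b,\qquad a_1\geq a_2\geq\dots\geq a_n>0,\qquad \sum a_i^2=1.
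\]
Thus $S=\sum a_iN_i$. Put
\[
J=\E[\sign T\,\sign S]=1-2p(a),\qquad K=\E|T|,\qquad r=\sqrt{1-a_1^2-a_2^2}.
\]
We must show that $J\geq1/2$. Lemmas \ref{lem:stein}--\ref{lem:JK} bound $J$ below by a multiple of $K$, and Lemma \ref{lem:K} bounds $K$. This suffices except near $a=(1,1)/\sqrt2$, where Lemma \ref{lem:local} applies. Numerical evaluations are needed only at finitely many points, all of which are displayed.

Call $a$ \textit{tie-free} if $T$ is never zero. For general $a$, choose $v\in\mathbf{R}^n$ such that $\sum v_i\epsilon_i$ is never zero. For small $t>0$ the vectors $a\pm tv$ are tie-free, and the average of their two decisions is $\sign T$. Hence
\[
J(a)=\lim_{t\downarrow0}\tfrac12\left[J(a+tv)+J(a-tv)\right].
\]
Also, $J$ is invariant under rescaling and permuting the weights. A continuous lower bound for $J$ on an open set therefore needs to be proved only for tie-free weights. We use this in Lemmas \ref{lem:JK} and \ref{lem:local}.

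Let $S_i=S-a_iN_i$ and $T_i=T-a_i\epsilon_i$, and let $B_i=\{|T_i|<a_i\}$ be the event that group $i$ is pivotal. Define
\begin{equation}
w(z)=2e^{z^2/2}\left(1-\Phi(|z|)\right)=\kappa\int_0^\infty e^{-t|z|-t^2/2}\,dt.
\label{eq:w}
\end{equation}
This function is even, bounded and Lipschitz. Its derivatives of even order are positive on $(0,\infty)$, and
\begin{equation}
zw(z)-w'(z)=\kappa\sign z\qquad(z\neq0).
\label{eq:ode}
\end{equation}

\begin{lem}
For tie-free weights,
\[
J=\sum a_i\,\E\left[\one_{B_i}w(S_i)\right],\qquad K=\sum a_i\,\PP(B_i).
\]
\label{lem:stein}
\end{lem}

\begin{proof}
Fix all variables except $N_i$. As a function of $N_i$, the product $Dw(S)$ is Lipschitz on each half-line and jumps by $2\cdot\one_{B_i}w(S_i)$ at zero. The normal density at zero is $\kappa/2$, so integration by parts gives
\[
\E[N_iDw(S)]=a_i\E[Dw'(S)]+\kappa\,\E[\one_{B_i}w(S_i)].
\]
Multiply by $a_i$, sum over $i$ and use (\ref{eq:ode}) to obtain the first identity. The second follows from $K=\E[DT]$ and $\E[D\epsilon_i]=\PP(B_i)$.
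\end{proof}

Given the groupwide winners, $S_i$ is a signed combination of half-normal variables. The next lemma bounds the expectation of $w$ at such a combination, however few terms it has.

\begin{lem}
Let $Y=\sum v_j|N_j|$, where the $v_j$ are real and $y:=\sum v_j^2\leq1$. Then
\[
\E w(Y)\geq0.699+0.065\min\{1-y,\,0.6\}-0.16\left(\sum v_j\right)^2.
\]
\label{lem:half}
\end{lem}

\begin{proof}
Let $f(z)=w(z)+z^2/4$.

\medskip
\noindent
\textit{Step 1. The average of $f$ over any interval of length $\ell$ is at least}
\begin{equation}
\min\{0.8,\ 0.74+0.035\ell^2\}=0.8-(0.06-0.035\ell^2)^+.
\label{eq:avg}
\end{equation}

Suppose first that the interval lies on one side of zero, say in $[0,\infty)$, and has center $z$. Since $f^{(4)}\geq0$ there, the average is at least $f(z)+f''(z)\ell^2/24$. This expression is affine and increasing in $\ell^2$. It is therefore enough to check $\ell^2=0$ and $\ell^2=12/7$, that is, to show that on $[0,\infty)$
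\[
f\geq0.74\qquad\text{and}\qquad f_1:=f+f''/14\geq0.8.
\]
Both $f$ and $f_1$ have second derivative at least $1/2$. Any such function $F$ satisfies $F\geq F(z_0)-F'(z_0)^2$ for every $z_0$. Take $z_0=3/4$. From $w(3/4)=0.60046\ldots$ and (\ref{eq:ode}) we get
\[
f(z_0)>0.7410,\quad|f'(z_0)|<0.028,\quad f_1(z_0)>0.8010,\quad|f_1'(z_0)|<0.005.
\]
These imply both inequalities.

Suppose next that the interval contains zero. As $f$ is even, it is enough to show that $H(L)=\int_0^L(f-0.8)$ is nonnegative for all $L\geq0$. We have $w(1.1)\approx0.49688$ and $\int_0^{1.1}w\approx0.7706$.\footnote{For the integral, use the alternating series $w(z)=1-\kappa z+z^2/2-\kappa z^3/3+z^4/8-\kappa z^5/15+\cdots$, valid for $z\geq0$, whose coefficients follow from (\ref{eq:ode}).} Hence
\[
H(1.1)>0.001,\qquad-0.001<H'(1.1)<0,\qquad H''(1.1)>0.29.
\]
The function $H'$ is convex and $H'(0)>0$. So on $[0,1.1]$ the function $H$ first rises and then falls, and it is nonnegative at both ends. For $t\geq0$, convexity of $H'$ gives $H(1.1+t)\geq0.001-0.001t+0.145t^2>0$. This proves (\ref{eq:avg}).

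\medskip
\noindent
\textit{Step 2. $Y$ is a mixture of uniform variables.}
Let $Z_j$ be independent standard normal vectors in $\mathbf{R}^3$, with first coordinates $Z_{j1}$. By Archimedes' theorem, $Z_{j1}$ is uniform on $[-|Z_j|,|Z_j|]$ given $|Z_j|$. Thus $(|Z_j|+Z_{j1})/2$ has the same law as $|Z_{j1}|$, and we may take
\[
Y=\tfrac12\sum v_j|Z_j|+\tfrac12\,\Xi_1,\qquad\text{where }\Xi=\sum v_jZ_j.
\]
The joint law of the $Z_j$ is invariant under a common rotation. So, given $|\Xi|$ and all the $|Z_j|$, the vector $\Xi$ is uniform on a sphere, and $Y$ is uniform on an interval of length $|\Xi|$. Moreover, $|\Xi|^2$ has the law of $yQ$, where $Q$ is chi-squared with three degrees of freedom.

\medskip
\noindent
\textit{Step 3.}
We have $\E Y^2=(1-2/\pi)y+(2/\pi)(\sum v_j)^2$. Steps 1 and 2 therefore give
\[
\E w(Y)\geq A(y)-\frac1{2\pi}\left(\sum v_j\right)^2,\qquad
A(y)=0.8-\left(1-\frac2\pi\right)\frac y4-\E(0.06-0.035yQ)^+.
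\]
The function $A$ is concave. Integration by parts gives
\[
\E\left(1-\frac Qx\right)^+=\left(1-\frac3x\right)\left(2\Phi(\sqrt x)-1\right)+\frac{3\kappa e^{-x/2}}{\sqrt x}.
\]
This is less than $0.1687$ at $x=12/7$ and less than $0.4242$ at $x=30/7$. Hence $A(1)>0.699$, $A(0.4)>0.738$ and $A(0)=0.74$. The lemma follows from concavity and $1/(2\pi)<0.16$.
\end{proof}

On $B_i$ we have $T_i^2<a_i^2$. For the largest group we need an improvement on average.

\begin{lem}
Let $0<\beta\leq\alpha$, and let $V=\sum v_j\epsilon_j$ be a nonempty sum with $0<v_j\leq\beta$. Then
\[
\E\left[V^2\one_{\{|V|<\alpha\}}\right]\leq\frac{\alpha(\alpha+2\beta)}{3}\,\PP\{|V|<\alpha\}.
\]
\label{lem:second}
\end{lem}

\begin{proof}
Put $C=\alpha(\alpha+2\beta)/3$, $g(x)=C-x^2$ and $G(x)=x(C-2\beta^2/3-x^2/3)$. Direct calculation gives
\begin{gather}
h\left[g(x)+g(x+2h)\right]-\left[G(x+2h)-G(x)\right]=\tfrac43h(\beta^2-h^2),\label{eq:trap}\\
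G(\alpha)=-\beta g(\alpha)=\tfrac23\alpha\beta(\alpha-\beta)\geq0.\label{eq:end}
\end{gather}
Let $g_0$ and $G_0$ agree with $g$ and $G$ on $(-\alpha,\alpha)$ and vanish elsewhere. By (\ref{eq:end}), $xG_0(x)\geq0$ for all $x$. We claim that
\begin{equation}
G_0(x+2h)-G_0(x)\leq h\left[g_0(x)+g_0(x+2h)\right]\qquad(x\in\mathbf{R},\ 0<h\leq\beta).
\label{eq:claim}
\end{equation}
If both $x$ and $x+2h$ lie in $(-\alpha,\alpha)$, this follows from (\ref{eq:trap}). If neither does, it is trivial. By symmetry, the remaining case is $|x|<\alpha\leq x+2h$. Then $x\geq\alpha-2\beta$, and we need $G(x)+hg(x)\geq0$ for $(\alpha-x)/2\leq h\leq\beta$. It suffices to check the two extreme values of $h$.

For any $x\in[\alpha-2\beta,\alpha]$ and $h=(\alpha-x)/2$, equations (\ref{eq:trap}) and (\ref{eq:end}) give
\[
G(x)+hg(x)\geq G(\alpha)-hg(\alpha)\geq0.
\]
For $h=\beta$, note that $G+\beta g$ is concave on $[-\beta,\infty)$, which contains $[\alpha-2\beta,\alpha]$. It is nonnegative at $\alpha-2\beta$ by the last display, and it vanishes at $\alpha$. This proves (\ref{eq:claim}).

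With $V_j=V-v_j\epsilon_j$, we conclude that
\[
0\leq\E[VG_0(V)]=\sum\frac{v_j}2\,\E\left[G_0(V_j+v_j)-G_0(V_j-v_j)\right]\leq\left(\sum v_j^2\right)\E g_0(V).\qedhere
\]
\end{proof}

\begin{lem}
We always have $J\geq0.65K$. If $a_1^2<0.6$, then $J\geq(0.699-0.095a_1a_2)K$.
\label{lem:JK}
\end{lem}

\begin{proof}
Assume that $a$ is tie-free. By Lemma \ref{lem:stein}, $J/K$ is a weighted average of the numbers $\omega_i=\E[w(S_i)\mid B_i]$ over the groups with $\PP(B_i)>0$. Condition on the signs and apply Lemma \ref{lem:half} with $v_j=a_j\epsilon_j$, $j\neq i$. This gives
\[
\omega_i\geq0.699+0.065\min\{a_i^2,0.6\}-0.16\,\E[T_i^2\mid B_i].
\]
If $a_i^2\leq1/2$, then $\omega_i\geq0.699-0.095a_i^2>0.65$. If $a_i^2>1/2$, then $\E[T_i^2\mid B_i]\leq\E T_i^2<1/2$, and again $\omega_i>0.65$. This proves the first statement.

For $i\geq2$ we have $a_i^2\leq a_1a_2\leq1/2$, so $\omega_i\geq0.699-0.095a_1a_2$. If $a_1^2<0.6$, Lemma \ref{lem:second} with $\alpha=a_1$ and $\beta=a_2$ gives
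\[
\omega_1\geq0.699+0.065a_1^2-\frac{0.16}{3}\left(a_1^2+2a_1a_2\right)\geq0.699-0.095a_1a_2,
\]
because $0.065>0.16/3$ and $a_1^2\geq a_1a_2$.
\end{proof}

We use two published results on sums of random signs. \cite{Szarek1976} proves that
\begin{equation}
\E\left|\sum v_j\epsilon_j\right|\geq\left(\tfrac12\sum v_j^2\right)^{1/2}
\label{eq:szarek}
\end{equation}
for all real $v_j$. \cite{Haagerup1981} proves that, for a unit vector $a$ with nonzero entries,
\begin{equation}
K\geq\sum a_i^2F(a_i^{-2}),\qquad\text{where }F(s)=\kappa\prod_{m=0}^\infty\left(1-\frac1{(s+2m+1)^2}\right)^{1/2}.
\label{eq:haagerup}
\end{equation}

\begin{lem}
$K$ is at least as large as each of $a_1$,
\[
K_1=\kappa\exp\left(-\frac14\sum a_i^4\right),\qquad
K_2=\frac{a_1+a_2+r/\sqrt2}{2},\qquad
K_3=\frac{3a_1+a_2+r}{4}.
\]
\label{lem:K}
\end{lem}

\begin{proof}
First, $K\geq\E[\epsilon_1T]=a_1$. Next, $-\log(1-x^{-2})\leq\frac12\left(\frac1{x-1}-\frac1{x+1}\right)$ for $x>1$. Telescoping gives $F(s)\geq\kappa e^{-1/(4s)}$, so (\ref{eq:haagerup}) and Jensen's inequality yield $K\geq K_1$.

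Let $V=\sum_{j\geq3}a_j\epsilon_j$. Write $V=\eta|V|$, where $\eta$ is a fair sign independent of $(|V|,\epsilon_1,\epsilon_2)$. By (\ref{eq:szarek}),
\[
K\geq\E\left[T\sign(\epsilon_1+\epsilon_2+\eta)\right]=\tfrac12\left(a_1+a_2+\E|V|\right)\geq K_2.
\]

Finally, divide the terms of $V$ into two sums $V'=\eta'|V'|$ and $V''=\eta''|V''|$, with fair signs chosen in the same way. Then
\[
K\geq\E\left[T\sign(2\epsilon_1+\epsilon_2+\eta'+\eta'')\right]=\tfrac14\left(3a_1+a_2+\E|V'|+\E|V''|\right).
\]
Average over a uniformly random division. Each of $V'$ and $V''$ then has the law of $(V+\tilde V)/2$, where $\tilde V$ is an independent copy of $V$. Since $\E|V+\tilde V|\geq r$ by (\ref{eq:szarek}), we get $K\geq K_3$.
\end{proof}

When two nearly equal groups dominate, the small groups act as a tie-breaker. Their benefit is of first order in $r$, while the harm they do is of second order.

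\begin{lem}
If $a_1+a_2>1.35$ and $a_1<0.78$, then
\[
J\geq\tfrac12+0.08\max\left\{a_1-a_2,\ r/\sqrt2\right\}.
\]
\label{lem:local}
\end{lem}

\begin{proof}
Assume that $a$ is tie-free. Put $d=a_1-a_2$ and $\tau=\sqrt{a_1^2+a_2^2}$. The hypotheses give
\[
d<0.21,\qquad a_1a_2>0.4446,\qquad\tau^2>0.91,\qquad r<0.3.
\]
Let $X=a_1N_1+a_2N_2$, $Y=\sum_{j\geq3}a_jN_j$ and $V=\sum_{j\geq3}a_j\epsilon_j$. Note that $|V|\neq d$.

Let $D'=\epsilon_1$ if $\epsilon_1=\epsilon_2$, and $D'=D$ otherwise. Since $\E V^4\leq3r^4$,
\[
\PP\{D'\neq D\}=\tfrac14\PP\{|V|>a_1+a_2\}\leq0.23r^4.
\]
Hence $J\geq\E[D'\sign S]-0.46r^4$. Condition on $N_3,\dots,N_n$, with $Y=y$, and let $j$ be the conditional expectation of $D'\sign S$.

\medskip
\noindent
\textit{Case $|V|<d$.} Here $D'=\epsilon_1$, so $j=\E\psi(a_2N_2+y)$, where $\psi(z)=2(1-\Phi(|z|/a_1))$. The function $\psi(z)+\kappa|z|/a_1$ is convex, and the second derivative of $\E|a_2N_2+y|$ is at most $\kappa/a_2$. So $j$ is an even function of $y$ whose second derivative is at least $-2/(\pi a_1a_2)$. Its value at zero is
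\[
\frac2\pi\arctan\frac{a_1}{a_2}=\frac12+\frac2\pi\arctan\frac d{a_1+a_2}\geq\frac12+0.44d,
\]
where we used $a_1+a_2\leq\sqrt2$ and $\arctan t\geq0.99t$ on $[0,0.15]$. Therefore
\[
j\geq\frac12+0.44d-\frac{y^2}{\pi a_1a_2}.
\]

\medskip
\noindent
\textit{Case $|V|>d$.} Here $D'=\sign X$ if $\epsilon_1=\epsilon_2$, and $D'=\sign V$ otherwise. Let $q=\PP\{\epsilon_1=\epsilon_2,\ |X|<|y|\}$. In the $(N_1,N_2)$-plane this event consists of two triangles of total area $y^2/(a_1a_2)$, so $q\leq y^2/(2\pi a_1a_2)$. The event $\{\epsilon_1=\epsilon_2\}$ contributes $1/2-q$ to $j$. Its complement contributes $(\sign V)\left(2\Phi(y/\tau)-1-q\sign y\right)$. Since $|2\Phi(t)-1-\kappa t|\leq\kappa|t|^3/6$, we get
\[
j\geq\frac12+\frac{\kappa y\sign V}{\tau}-\frac{\kappa|y|^3}{6\tau^3}-\frac{y^2}{\pi a_1a_2}.
\]

Now take expectations. We have $\E[Y\mid\epsilon_3,\dots,\epsilon_n]=\kappa V$, $\kappa^2/\tau>0.44$, $\E Y^2=r^2$ and $\E|Y|^3=2\kappa r^3$. Thus
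\[
J\geq\frac12+0.44\,\E\max\{d,|V|\}-r\left(\frac r{\pi a_1a_2}+\frac{2r^2}{3\pi\tau^3}+0.46r^3\right).
\]
The bracket is less than $0.2148+0.0221+0.0125<1/4$. By (\ref{eq:szarek}), $\E\max\{d,|V|\}\geq\max\{d,r/\sqrt2\}$. The lemma follows because $0.44-\sqrt2/4>0.08$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1. Weights proportional to $b$.}
If $n=1$ there are no inversions, so let $n\geq2$. If $a_1^2\geq0.6$, Lemmas \ref{lem:JK} and \ref{lem:K} give $J\geq0.65\sqrt{0.6}>1/2$. Assume then that $a_1^2<0.6$, so that $a_1<0.78$.

If $a_1+a_2>1.35$, Lemma \ref{lem:local} gives $J>1/2$ unless $n=2$ and $a_1=a_2$. In that case the two groups disagree with probability $1/2$, and the coin then errs with probability $1/2$, so $p(a)=1/4$.

It remains to show that $J>1/2$ when $(x,y)=(a_1,a_2)$ lies in the polygon
\[
0\leq y\leq x\leq0.78,\qquad x+y\leq1.35.
\]
Let $O$ be the origin and let $P_1,\dots,P_5$ be the points in the table below. The polygon lies in the unit disc and is the union of $P_1P_2P_4P_5$, $P_2P_3P_4$ and $OP_3P_2P_1$.

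Put $\omega=0.699-0.095(x+y)^2/4$. Lemmas \ref{lem:JK} and \ref{lem:K} give $J\geq\omega K_2$ and $J\geq\omega K_3$. As functions of $(x,y)$, each of $\omega$, $K_2$ and $K_3$ is positive and concave. The two products are therefore log-concave, and on a convex polygon each is smallest at a vertex. Their values, rounded down, are as follows.
\[
\begin{array}{c|ccccc}
&P_1&P_2&P_3&P_4&P_5\\ \hline
(x,y)&(0.52,0.52)&(0.66,0.38)&(0.78,0)&(0.78,0.57)&(0.675,0.675)\\
\omega K_2&0.511&0.504&&0.502&0.511\\
\omega K_3&&0.506&0.507&0.519&
\end{array}
\]
This settles $P_1P_2P_4P_5$ and $P_2P_3P_4$.

On $OP_3P_2P_1$ we have $x+y\leq1.04$, so $xy\leq0.2704$. The inequality $0.699-0.095t\geq0.699e^{-0.14t}$ holds at $t=0$ and at $t=0.2704$, and hence in between. Also $\sum a_i^4\leq x^4+(1-x^2)y^2$. Lemma \ref{lem:JK} and $K\geq K_1$ now give
\[
J\geq0.699\,\kappa\,e^{-U/4},\qquad U=x^4+(1-x^2)y^2+0.56xy.
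\]
The function $U$ is nondecreasing in $x$ when $0\leq y\leq x$, so its maximum is attained on $P_1P_2$ or $P_2P_3$. On these segments $0.52\leq x\leq0.78$, and the second derivative of $U$ in a direction $(1,-t)$, $t\geq0$, is
\[
12x^2-2y^2+2t(4xy-0.56)+2t^2(1-x^2)\geq2.7-1.12t+0.78t^2>0.
\]
So the maximum is attained at $P_1$, $P_2$ or $P_3$, where $U$ is less than $0.422$, $0.412$ and $0.371$, respectively. Therefore $J\geq0.699\kappa e^{-0.1055}>0.501$. This proves the last sentence of the theorem.

\medskip
\noindent
\textit{Step 2. Inversions under arbitrary weights.}
Scale $a$ and $b$ to be unit vectors, and let $\theta=\arccos c$ and $N=(N_1,\dots,N_n)$. By rotation invariance, $a\cdot N$ and $b\cdot N$ have different signs with probability $\theta/\pi$. Step 1, applied to the groups with $a_i>0$, gives
\[
p(a)\leq\PP\{D\neq\sign(a\cdot N)\}+\frac\theta\pi\leq\frac14+\frac\theta\pi.
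\]
Next write $N=N^\perp+Sb$, where $N^\perp$ is independent of $S=b\cdot N$, and define
\begin{equation}
h(z)=\E\sign\left(\sum a_i\sign(N_i^\perp+zb_i)\right).
\label{eq:h}
\end{equation}
This function is odd and nondecreasing. Hence $1-2p(a)=\E[h(S)\sign S]=\E h(|S|)\geq0$.

\medskip
\noindent
\textit{Step 3. The other two indices.}
Let $\beta_i=\E[D\epsilon_i]\geq0$, so that $u(a)=\kappa\,b\cdot\beta\geq0$. Bessel's inequality gives $|\beta|\leq1$, and (\ref{eq:szarek}) gives $a\cdot\beta=K\geq1/\sqrt2$. Decomposing $b$ and $\beta$ along $a$ and its orthogonal complement, we obtain
\[
b\cdot\beta\geq K\cos\theta-\sqrt{1-K^2}\sin\theta\geq\cos(\pi/4+\theta).
\]
Thus $u(a)\geq\kappa\gamma(c)$. The bound on $\delta(a)=(\kappa-u(a))/2$ follows.

\medskip
\noindent
\textit{Step 4. Sharpness.}
Take $n=2$, $a=(\cos t,\sin t)$ and $b=(\cos(t+\theta),\sin(t+\theta))$, where $0<t<\min\{\pi/4,\pi/2-\theta\}$. Then $c(a)=\cos\theta$ and $D=\epsilon_1$. So $p(a)=(t+\theta)/\pi$ and $u(a)=\kappa\cos(t+\theta)$. All three bounds are approached as $t$ rises to its upper limit.
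\end{proof}

\section{Implications for the choice of weights}
\label{sec:implications}

A constitution usually fixes an apportionment formula before the future membership and populations are known. Theorem \ref{thm:main} identifies a formula with the best possible guarantee. By a \textit{second-stage rule} we mean any way, possibly random, of deciding on the basis of the populations and the groupwide winners. Its \textit{worst case} is the supremum of its inversion probability over all $n$ and all populations.

\begin{cor}
The following statements hold in the independent-preference model, $b_i=\sqrt{s_i}$.
\begin{itemize}
\item[(i)] The weights $a_i=\sqrt{s_i}$ have worst case $1/4$, and no second-stage rule has a smaller one.
\item[(ii)] For every $t\neq1/2$, the weights $a_i=s_i^t$ have worst case $1/2$.
\end{itemize}
\label{cor:minimax}
\end{cor}

\begin{proof}
(i) Two equal groups disagree with probability $1/2$. Given their two opposite winners, each alternative is equally likely to have won the popular vote. So every second-stage rule errs with probability at least $1/4$ in this society. Theorem \ref{thm:main} gives the upper bound.

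(ii) Let $n\to\infty$ with groups of sizes $1$ and $L$ in the limiting ratio $L^{t+1/2}:1$. Then
\[
c(a)\to\frac{2}{\sqrt{(1+L^{t-1/2})(1+L^{1/2-t})}},
\]
which tends to zero as $L\to\infty$. By (\ref{eq:limits}) the worst case is at least $1/2$, and by Theorem \ref{thm:main} it is at most $1/2$.
\end{proof}

Independent neutral voters produce very close elections. Suppose instead that, given a random nationwide swing $\Lambda$, each of the $m$ voters independently supports $+1$ with probability $(1+\Lambda/\sqrt m)/2$. Let $b_i^2$ be the population share of group $i$. In the large-population limit, $N_i$ is then replaced by $N_i+\Lambda b_i$. This allows both correlation across groups and a bias toward one alternative.

\begin{cor}
Let $M_i=b_i(N_i+\Lambda b_i)$, where $\Lambda$ is any real random variable independent of $N$. Then the bound on $p(a)$ in Theorem \ref{thm:main} still holds.
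\label{cor:swing}
\end{cor}

\begin{proof}
Rescaling $\Lambda$ if necessary, take $|b|=1$. The swing leaves $N^\perp$ unchanged and replaces $b\cdot N$ by $b\cdot N+\Lambda$. With $h$ as in (\ref{eq:h}), we have $1-2p(a)=\E h(|b\cdot N+\Lambda|)$. For each fixed $\lambda$, the variable $|b\cdot N+\lambda|$ stochastically dominates $|b\cdot N|$. Since $h$ is nondecreasing, the swing cannot raise $p(a)$.
\end{proof}

\bigskip
\noindent
{\bf Example.}
When $a=b$, the society of two equal groups is the worst for all three indices. It is not the worst in the sense of stochastic dominance of welfare. In that society, $\PP\{W<-t\}=\Phi(-t)^2=e^{-t^2+O(t)}$ as $t\to\infty$. Now take the unit vector $a=b=(x,y,y)$ with $1/2<x^2<2/3$. The two small groups together outvote the large one. The event that $N_2,N_3\in(-1,0)$ and $xN_1>t+2y$ shows that $\PP\{W<-t\}\geq e^{-t^2/(2x^2)+O(t)}$, which is larger for large $t$. So Theorem \ref{thm:main}, unlike the asymptotic theory, does not extend to every nondecreasing function of welfare.

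\section{Extensions}
\label{sec:ext}

\subsection{May's model}

In May's model, $M_i=s_iX_i$ with the $X_i$ independent and uniform on $[-1,1]$. The size $|M_i|$ of each margin is then symmetric about its mean. This symmetry permits a short proof, which also allows positive dependence among the groupwide winners. Recall that a random vector is \textit{associated} if any two bounded nondecreasing functions of it have nonnegative covariance. Independent variables are associated (\citealt{Harris1960}; \citealt{EPW1967}).

\begin{theorem}
Let $M_i=\epsilon_iR_i$. Suppose that the sign vector $\epsilon$ is associated and has the same law as $-\epsilon$. Suppose that the vector $R$ has positive entries, is independent of $\epsilon$, and has the same law as $2a-R$. Then $p(a)\leq1/4$.

In particular, in May's model proportional weights give $p(a)\leq1/4$ for every $n$ and all populations, and no second-stage rule has a smaller worst case.
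\label{thm:may}
\end{theorem}

\begin{proof}
Let $\tilde S=\sum(2a_i-R_i)\epsilon_i$. The pairs $(D,S)$ and $(D,\tilde S)$ have the same law, and $DS+D\tilde S=2|T|\geq0$. So the events $\{DS<0\}$ and $\{D\tilde S<0\}$ are equally likely and disjoint, and each implies $S\tilde S<0$. Hence $2p(a)\leq\PP\{S\tilde S<0\}$.

Given $R$, both $S$ and $\tilde S$ are odd nondecreasing functions of $\epsilon$. Association and symmetry give
\[
\PP\{S>0>\tilde S\mid R\}\leq\PP\{S>0\mid R\}\,\PP\{\tilde S<0\mid R\}\leq\tfrac14.
\]
The same holds with $S$ and $\tilde S$ exchanged, so $\PP\{S\tilde S<0\}\leq1/2$.

May's model satisfies the hypotheses with $a_i=s_i/2$. The lower bound comes from two equal groups, as in Corollary \ref{cor:minimax}.
\end{proof}

The theorem also covers finite electorates. If each $s_i$ is odd and the numbers of votes for $+1$ are independent and uniform on $\{0,\dots,s_i\}$, it applies with $a_i=(s_i+1)/2$.

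\subsection{Log-concave margins}

Normal and uniform densities are both log-concave. Log-concavity alone gives a bound that does not depend on the society. We use the weights $a_i=\E|M_i|$, which maximize expected welfare (\citealt{BJ2006}).

\begin{theorem}
Let the $M_i$ be independent, with symmetric log-concave densities that may differ across groups. If $a_i=\E|M_i|$, then $p(a)\leq3/8$.
\label{thm:lc}
\end{theorem}

\begin{proof}
\cite{Efron1965} shows that, for independent variables with log-concave densities, the conditional expectation of a coordinatewise nondecreasing function given their sum is nondecreasing in the sum. So $h(z)=\E[D\mid S=z]$ is nondecreasing, and by symmetry it is odd. Since $|h|\leq1$, the Cauchy--Schwarz inequality gives
\[
1-2p(a)=\E|h(S)|\geq\E\left[h(S)^2\right]\geq\frac{(\E[DS])^2}{\E S^2}=\frac{(\E|T|)^2}{\E S^2}.
\]
The numerator is at least $\frac12\sum a_i^2$ by (\ref{eq:szarek}). A nonnegative variable with a log-concave density has second moment at most twice its squared mean (\citealt{BP1965}). So the denominator is at most $2\sum a_i^2$, and $1-2p(a)\geq1/4$.
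\end{proof}

We do not claim that $3/8$ is sharp, but it cannot be replaced by $1/4$ in this generality. Take two groups, with $|M_2|$ uniform on $[0,2]$ and $|M_1|$ exponential with mean slightly above $1$. Group 1 decides, and $p(a)$ is close to $(1+e^{-2})/4\approx0.284$. We leave open whether $1/4$ holds whenever the margins are multiples of identically distributed symmetric log-concave variables.

\begin{thebibliography}{99}

\bibitem[Barber\`a and Jackson(2006)]{BJ2006}
Barber\`a, S. and M.~O. Jackson (2006). On the weights of nations: Assigning voting weights in a heterogeneous union. \textit{Journal of Political Economy} 114, 317--339.

\bibitem[Barlow and Proschan(1965)]{BP1965}
Barlow, R.~E. and F. Proschan (1965). \textit{Mathematical Theory of Reliability}. Wiley.

\bibitem[de Mouzon et~al.(2020)]{deMouzon2020}
de Mouzon, O., T. Laurent, M. Le Breton and D. Lepelley (2020). The theoretical Shapley--Shubik probability of an election inversion in a toy symmetric version of the US presidential electoral system. \textit{Social Choice and Welfare} 54, 363--395.

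\bibitem[Efron(1965)]{Efron1965}
Efron, B. (1965). Increasing properties of P\'olya frequency functions. \textit{Annals of Mathematical Statistics} 36, 272--279.

\bibitem[Esary et~al.(1967)]{EPW1967}
Esary, J.~D., F. Proschan and D.~W. Walkup (1967). Association of random variables, with applications. \textit{Annals of Mathematical Statistics} 38, 1466--1474.

\bibitem[Eskenazis et~al.(2022)]{ENT2022}
Eskenazis, A., P. Nayar and T. Tkocz (2022). Resilience of cube slicing in $\ell_p$. arXiv:2211.01986.

\bibitem[Feix et~al.(2003)]{Feix2003}
Feix, M.~R., D. Lepelley, V. Merlin and J.-L. Rouet (2003). Fair and efficient representation of the citizens in a federal union. Working paper.

\bibitem[Feix et~al.(2004)]{Feix2004}
Feix, M.~R., D. Lepelley, V. Merlin and J.-L. Rouet (2004). The probability of conflicts in a U.S. presidential type election. \textit{Economic Theory} 23, 227--257.

\bibitem[Felsenthal and Machover(1999)]{FM1999}
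Felsenthal, D.~S. and M. Machover (1999). Minimizing the mean majority deficit: The second square-root rule. \textit{Mathematical Social Sciences} 37, 25--37.

\bibitem[Haagerup(1981)]{Haagerup1981}
Haagerup, U. (1981). The best constants in the Khintchine inequality. \textit{Studia Mathematica} 70, 231--283.

\bibitem[Harris(1960)]{Harris1960}
Harris, T.~E. (1960). A lower bound for the critical probability in a certain percolation process. \textit{Proceedings of the Cambridge Philosophical Society} 56, 13--20.

\bibitem[Hinich et~al.(1975)]{Hinich1975}
Hinich, M.~J., R. Mickelsen and P.~C. Ordeshook (1975). The electoral college vs.\ a direct vote: Policy bias, reversals, and indeterminate outcomes. \textit{Journal of Mathematical Sociology} 4, 3--35.

\bibitem[Kaniovski and Zaigraev(2018)]{KZ2018}
Kaniovski, S. and A. Zaigraev (2018). The probability of majority inversion in a two-stage voting system with three states. \textit{Theory and Decision} 84, 525--546.

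\bibitem[Kaniovski and Zaigraev(2021)]{KZ2021}
Kaniovski, S. and A. Zaigraev (2021). Asymptotic probability of majority inversion under a general binomial voting model. Working paper.

\bibitem[Kikuchi(2022)]{Kikuchi2022}
Kikuchi, K. (2022). Welfare ordering of voting weight allocations. arXiv preprint, version of November 2022.

\bibitem[K\"onig and Kwapie\'n(2001)]{KK2001}
K\"onig, H. and S. Kwapie\'n (2001). Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors. \textit{Positivity} 5, 115--152.

\bibitem[Lepelley et~al.(2014)]{Lepelley2014}
Lepelley, D., V. Merlin, J.-L. Rouet and L. Vidu (2014). Referendum paradox in a federal union with unequal populations: The three state case. \textit{Economics Bulletin} 34, 2201--2207.

\bibitem[May(1948)]{May1948}
May, K. (1948). Probabilities of certain election results. \textit{American Mathematical Monthly} 55, 203--209.

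\bibitem[Penrose(1946)]{Penrose1946}
Penrose, L.~S. (1946). The elementary statistics of majority voting. \textit{Journal of the Royal Statistical Society} 109, 53--57.

\bibitem[Stein(1972)]{Stein1972}
Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \textit{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability} 2, 583--602.

\bibitem[Szarek(1976)]{Szarek1976}
Szarek, S.~J. (1976). On the best constants in the Khinchin inequality. \textit{Studia Mathematica} 58, 197--208.

\bibitem[Xie(2026)]{Xie2026}
Xie, X. (2026). Stability of Szarek's inequality with best constant. arXiv:2610.07526.

\bibitem[Yu(2026)]{Yu2026}
Yu, L. (2026). A sharp small-coefficient variant of Khintchine's inequality and the sharp $\pi/2$ theorem. arXiv:2608.29703.

\end{thebibliography}

\end{document}
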